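# Coded phase shadow: Global property estimation with linear-size circuits and optimal noise scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimating fidelities and other global properties from randomized measurements requires entangling circuits, and undoing their noise generically costs a number of samples exponential in the gate count. The robust phase shadow uses $\Theta(n^2)$ gates on $n$ qubits, with variance overhead $e^{O(n^2p)}$ at error rate $p$. Later protocols reduce the gate count to $O(n\log n)$. We introduce the coded phase shadow, which reproduces the first four moments of the dense phase ensemble exactly with $O(n)$ Clifford gates. It runs in logarithmic depth without ancillas, or in three entangling layers with $O(n)$ ancillas. Under arbitrary known gate-dependent Pauli noise it is unbiased, with variance at most $4.5\,e^{O(np)}\|O\|_2^2$ for every state and observable. Lower bounds show that the gate count and the noise exponent are both optimal up to constant factors. For the pure $ZZ$ noise of the original protocol, we remove the exponential overhead altogether at every fixed $p<1/2$.

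---

Classical shadows let an experimenter measure a quantum state first and decide later which properties to estimate [1]. Global properties, such as the fidelity to an entangled target, call for entangling measurement circuits. The errors of these circuits bias the estimate, and removing the bias inflates the variance. This inflation determines how large a system can be characterized at a given gate fidelity.

Early robust protocols assumed gate-independent noise [2] and can fail without that assumption [3]. Zhang *et al.* [4] treated gate-dependent noise with the *robust phase shadow* (RPS), based on random $CZ$–$S$–$H$ circuits (see also [5]). For $ZZ$ errors of rate $p$ with $np\ll1$, their unbiased estimator has variance $O(e^{n^2p/2}\|O\|_2^2)$. For general Pauli noise, they bound the variance for stabilizer-state observables.

Later work has reduced the circuit cost, in the spirit of low-depth designs [6,7]. Shallow phase shadows estimate stabilizer fidelities with $O(n\log n)$ gates, and reach constant depth with $O(n\log n)$ ancillas [8]. Yang and Zhu obtain noiseless variance $3\|O\|_2^2$ for all observables, using $O(n\log n)$ gates in logarithmic depth without ancillas [9]. Generic noise inversion [10,11] for circuits of this size costs $e^{O(np\log n)}$. A different route is to encode the unknown state fault-tolerantly [12], which requires the machinery of quantum error correction.

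In this work, we introduce the *coded phase shadow* (CPS) and establish four results.

1. The phase shadow can be realized exactly with $O(n)$ gates.
2. Under gate-dependent Pauli noise, its overhead is $e^{O(np)}$ for all observables, without error correction.
3. Both scalings are necessary, the second already in the $ZI/IZ/ZZ$ noise model of Ref. [4].
4. In the pure $ZZ$ model of Ref. [4], the overhead can be made constant.

Our circuits use known ingredients. Combining linear-size codes [13] and expander amplification [14] with local randomness is the hashing method of Ishai *et al.* [15]. Borrowing data qubits as workspace goes back to Ref. [16] and also appears in Ref. [9]. Closest to our construction, Du, Cheng and Ma use linear-size codes, hashing and random one-qubit phases to build ancilla-free random unitaries [17]. Here we need a Clifford ensemble that is exact up to the fourth moment, because this is what controls the variance after noise inversion.

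## Results

### Statistical property of coded phase circuits

Let $D=2^n$, and assume all-to-all connectivity as in Ref. [4]. Arithmetic on bit strings is over $\mathbb F_2$. For a symmetric binary matrix $A$, define

$$
U_A=\prod_{i<j}CZ_{ij}^{A_{ij}}\prod_kS_k^{A_{kk}},\qquad
\Phi_{A,b}=U_A^\dagger H^{\otimes n}|b\rangle\langle b|H^{\otimes n}U_A .
$$

The *dense* ensemble of Ref. [4] draws $A$ uniformly. For any distribution of $A$, the $m$-th moment function is $\mathbf M^{(m)}=D^{-1}\mathbb E_A\sum_b\Phi_{A,b}^{\otimes m}$.

We call a random $A$ **$r$-uniform** if, for all $d_1,\dots,d_r\in\mathbb F_2^n$, the tuple $(Ad_1,\dots,Ad_r)$ has the same law as in the dense ensemble.

A *readout circuit* for $A$ consists of a Clifford circuit on the input and on ancillas in $|0\rangle$, a measurement of all qubits, and an affine map of the measured bits. Without noise, it must output $b$ with probability $\Pr(b|A)=\operatorname{tr}(\rho\Phi_{A,b})$.

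**Proposition 1 (Exact moments at linear size).** *Fix $r$. For every $n\ge2$ there is an $r$-uniform ensemble in which every member has both of the following readout circuits:*

*(i) $O(n)$ gates, depth $O(\log n)$, and no ancillas;*

*(ii) three layers of $CZ$ gates, $O(n)$ ancillas, and no feed-forward.*

*The circuits can be sampled in polynomial time and contain only $CZ$ and single-qubit Clifford gates. For $m\le r+1$, the moment $\mathbf M^{(m)}$ equals that of the dense ensemble.*

CPS uses $r=3$. The circuit encodes the computational-basis label with a fixed classical code and applies independent random quadratic phases to constant-size blocks of the codeword. The ensemble is analyzed in Methods and compiled in Supplementary Note 1.

### Coded phase shadow framework

Write $O=O_d+O_f$ for the diagonal and off-diagonal parts of an observable, and likewise $\rho=\rho_d+\rho_f$. Direct computational-basis measurements estimate $\rho_d$, so the task is to estimate $\rho_f$.

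**Theorem 1 (Noiseless recovery).** *In CPS, the snapshot $\widehat{\rho_f}=D\Phi_{A,b}-\mathbb I$ is unbiased for $\rho_f$, and $\operatorname{Var}[\operatorname{tr}(O\widehat{\rho_f})]\le3\|O_f\|_2^2$.*

Theorem 1 of Ref. [4] states exactly this for the dense ensemble. The mean and variance depend only on $\mathbf M^{(2)}$ and $\mathbf M^{(3)}$, so Proposition 1 transfers the statement to CPS.

### Robust estimation under gate-dependent noise

Suppose that each readout circuit has at most $L$ noisy locations. Location $j$ independently suffers a random Pauli fault with probability $p_j\le p<1/2$. As in Ref. [4], the fault distributions are known. They may have arbitrary support and may depend on the entire sampled circuit.

A Pauli fault propagates through the remaining Clifford gates and adds a fixed vector to $b$. Let $\nu_j$ be the law of this vector, given a fault at location $j$. We undo these shifts by quasiprobability sampling [10], performed in post-processing as proposed by Qin, Li and Zhou [11]. Given the noisy outcome $\tilde b$:

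1. For each $j$, draw an integer $k_j\ge0$ with probability $(1-t_j)t_j^{k_j}$, where $t_j=p_j/(1-p_j)$.
2. Draw $k_j$ independent vectors from $\nu_j$, and let $e'$ be the sum of all vectors drawn.
3. With $\gamma=\prod_j(1-2p_j)^{-1}$, output

$$
\widehat{\rho_f}_{\rm rob}=\gamma\,(-1)^{\sum_jk_j}\big(D\Phi_{A,\tilde b+e'}-\mathbb I\big).\tag{1}
$$

The difficulty lies in the variance. The total shift is correlated with $A$, so the usual third-moment argument does not apply. We therefore allow an adversary to choose the shift after seeing $A$.

**Proposition 2 (Second moment under adversarial shifts).** *Let $A$ be 3-uniform and $f_A(b)=\operatorname{tr}[O(D\Phi_{A,b}-\mathbb I)]$. For every state $\rho$ and Hermitian $O$,*

$$
\mathbb E_A\max_{e\in\mathbb F_2^n}\sum_b\Pr(b|A)\,f_A(b+e)^2\le(1+2\sqrt3)\|O_f\|_2^2 .\tag{2}
$$

**Theorem 2 (Unbiased recovery under noise).** *For any 3-uniform ensemble, the estimator (1) is unbiased for $\rho_f$. For every $\rho$ and Hermitian $O$,*

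$$
\operatorname{Var}\big[\operatorname{tr}(O\widehat{\rho_f}_{\rm rob})\big]\le(1+2\sqrt3)\,(1-2p)^{-2L}\,\|O_f\|_2^2 .\tag{3}
$$

*For CPS, $L\le Cn$ with a universal constant $C$. Hence, for $p\le1/4$, the variance is at most $4.5\,e^{6Cnp}\|O_f\|_2^2$.*

Both proofs are given in Methods. In implementation (i), the count $L\le Cn$ covers every gate and measurement. In implementation (ii), it also covers ancilla preparation and idling, since the whole space-time volume is $O(n)$.

No condition on $np$ is needed. Equation (3) also applies to the dense ensemble, where it extends the general-noise guarantee of Ref. [4] from stabilizer states to all observables. Related variance bounds appear in Refs. [3,11], but we are not aware of an earlier Frobenius-norm bound that is uniform over gate-dependent Pauli noise.

The same three steps correct the computational-basis readout of $\rho_d$, with second moment at most $\gamma^2\|O_d\|_\infty^2$. By median of means, $M$ observables can thus be estimated to error $\varepsilon$, with failure probability $\delta$, from

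$$
N=O\!\left(e^{6Cnp}\,\varepsilon^{-2}\log(M/\delta)\max_i\|O_i\|_2^2\right)
$$

copies. The overhead stays bounded for $n=O(1/p)$, compared with $n=O(1/\sqrt p)$ for RPS.

### Efficient post-processing

A corrected snapshot is specified by one stabilizer state and one real weight, both independent of the observable. Propagating the $n$ operators $X_i$ through the circuit for $U_A$ gives $A$ in $O(n^2)$ time. The sampled faults can be propagated together in a single pass.

For a stabilizer target $\Psi$, one has $f_A(b)=D\operatorname{tr}(\Psi\Phi_{A,b})-1$. This is a single stabilizer overlap, computable in $O(n^3)$ time [18]. That cost holds for every snapshot, whereas the $O(n^3)$ cost in Ref. [4] is an average over circuits.

### Optimality of the gate count and the noise exponent

In the extended noise model of Ref. [4], each $CZ$ is followed by $ZI$, $IZ$ or $ZZ$, each with probability $p/4$. This channel equals $(1-p)\,\mathrm{id}+p\,\Delta\otimes\Delta$, where $\Delta$ is complete dephasing. More generally, call a two-qubit gate *$p$-dephasing* if its channel has the form

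$$
(1-p)\,\mathcal N_0+p\,\mathcal N_1\circ(\Delta\otimes\Delta)\tag{4}
$$

for some channels $\mathcal N_0,\mathcal N_1$. Any gate followed by two-qubit depolarizing noise of strength $p$ is another example.

By a *single-copy protocol* we mean one that processes each copy with a finite circuit, chosen independently of the target and of the outcomes on other copies. The circuit may use any number of ancillas, perfect single-qubit gates, perfect single-qubit projective measurements, and feed-forward. Classical post-processing is unrestricted.

**Theorem 3 (Lower bounds).** *Suppose that a single-copy protocol uses at most $\ell$ two-qubit gates per copy, all $p$-dephasing with $0\le p\le1$. Suppose that, for every input state and stabilizer target, it estimates the fidelity within $1/3$ with probability at least $2/3$. Then its number of copies satisfies*

$$
N\ge\frac13\max\left\{e^{np/6},\ (3/2)^{n/2-\ell}\right\}.\tag{5}
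$$

The proof is in Supplementary Note 2. By the second term, polynomial sample complexity requires $\ell\ge n/2-O(\log n)$, even without noise. The first term holds for circuits of any size, including fault-tolerant ones, and for biased estimators. Theorems 2 and 3 therefore identify the optimal overhead as $e^{\Theta(np)}$ for the $ZI/IZ/ZZ$ and depolarizing models with $p\le1/4$.

### Constant overhead under pure $ZZ$ noise

The main noise model of Ref. [4] is not covered by Eq. (4). In that model, each $CZ$ is followed by $Z\otimes Z$ with probability $p$, and single-qubit operations are ideal. We take these to include the preparation and measurement of ancillas. The correlated error can then be corrected almost perfectly.

**Proposition 3 (Purifying a $CZ$ gate).** *Let $p<1/2$ and let $m$ be odd. A circuit with $4m$ noisy $CZ$ gates and two reusable ancillas implements exactly a $CZ$ gate with $ZZ$ noise of rate*

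$$
p_m\le2\big[1-(1-2p)^4\big]^{m/2}\le2(8p)^{m/2}.
$$

*Moreover, $p_3\le24p^2$.*

The gadget, given in Supplementary Note 3, builds the gate from two parity measurements [19] and repeats each one, as in biased-noise fault tolerance [20]. Under $ZZ$ noise, the majority vote also reveals the error left on the data, so the data need no encoding.

**Theorem 4 (No exponential overhead).** *In the pure $ZZ$ model with any fixed $p<1/2$, there is an unbiased estimator of $\rho_f$ with variance at most $5\|O_f\|_2^2$ for all $n$, $\rho$ and $O$. It uses $O(n\log n)$ noisy gates and two ancillas. If $p\le n^{-\alpha}$ for a fixed $\alpha>0$, then $O(n)$ gates suffice.*

*Proof.* Replace each of the $\ell=O(n)$ $CZ$ gates in implementation (i) by the gadget. Take the smallest odd $m$ with $\ell p_m\le1/60$. Then $m=O(\log n)$ for fixed $p$, and $m=O(1)$ for $p\le n^{-\alpha}$. By Eq. (3), the variance prefactor is at most $(1+2\sqrt3)e^{1/10}<5$. ∎

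The gadget can also be inserted directly into RPS. For $n=50$ and $p=0.005$, taking $m=3$ lowers the factor $e^{n^2p/2}$ of Ref. [4] from $e^{6.25}\approx500$ to at most $e^{0.75}\approx2.1$.

## Discussion

CPS brings the gate count of unbiased global shadow estimation down to $O(n)$ and its noise exponent down to $O(np)$. For dephasing or depolarizing gates, no single-copy protocol improves either order. The two noise models of Ref. [4] turn out to differ sharply: independent $Z$ components force an exponential cost, while pure $ZZ$ noise does not.

Several limitations remain. The constant $C$ inherits the large constants of explicit codes and expanders, so we claim no advantage for the coded circuits at present device sizes. The noise must be Pauli and calibrated. Theorem 4 depends on ideal single-qubit operations, because a wrong ancilla reading causes a wrong correction. Finally, Theorem 3 does not cover collective measurements or adaptivity between copies. Determining the best constant in the exponent is a natural next problem.

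## Methods

### Pauli expansion and moment functions

We have $U_A|x\rangle=i^{q(x)}|x\rangle$, where $q(x)=x^TAx$ is evaluated over the integers modulo 4. For addition over $\mathbb F_2$,

$$
q(x+y)=q(x)+q(y)+2x^TAy\pmod4 .
$$

It follows that

$$
W_A(d):=U_A^\dagger X^dU_A=i^{-q(d)}X^dZ^{Ad},\qquad
\Phi_{A,b}=\frac1D\sum_d(-1)^{b\cdot d}W_A(d).\tag{6}
$$

If $d_1+\dots+d_m=0$, expanding $q(0)=0$ gives

$$
i^{-\sum_jq(d_j)}=(-1)^{\sum_{j<k}d_j^TAd_k}.\tag{7}
$$

Summing over $b$ yields

$$
\mathbf M^{(m)}=D^{-m}\sum_{d_1+\dots+d_m=0}\mathbb E_A\bigotimes_jW_A(d_j).
$$

By Eqs. (6) and (7), each tensor product depends on $A$ only through $Ad_1,\dots,Ad_{m-1}$. Thus $r$-uniformity implies the moment claim of Proposition 1.

### Construction of the coded ensemble

We use three published facts.

- **Codes [13].** There is a constant $\delta_0>0$ with the following property. For every $k\ge2$, one can efficiently construct a linear map $\mathrm{Enc}:\mathbb F_2^k\to\mathbb F_2^{N_0}$, with $N_0=O(k)$, that sends every nonzero input to a word of weight at least $\delta_0N_0$. It has a fan-in-two XOR circuit of size $O(k)$ and depth $O(\log k)$. Padding with zeros covers all $k$ and lets us take $N_0$ to be a square.
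- **Fan-out [21].** A bounded-fan-in circuit of size $O(k)$ and depth $O(\log k)$ can be given bounded fan-out, by adding copy nodes, without changing these orders.
- **Expanders [22].** For every $\lambda>0$ there are explicit $c$-regular multigraphs on any square number $N_0$ of vertices, with $c$ depending only on $\lambda$, such that vertex sets $I,I'$ joined by no edge satisfy $|I||I'|\le\lambda^2N_0^2$. Powers of the Margulis graph have this property by the mixing lemma.

Choose $\lambda^2\le\delta_04^{-r}$. For each vertex $j$, let $G_jy\in\mathbb F_2^c$ list the bits of $\mathrm{Enc}(y)$ at the neighbors of $j$.

**Lemma 1 (Low-rank matrices are detected).** *If $\Omega\ne0$ is a symmetric $k\times k$ binary matrix of rank at most $2r$, then $G_j\Omega G_j^T\ne0$ for some $j$.*

*Proof.* For $y\ne0$, no edge joins $\{j:G_jy=0\}$ to the support of $\mathrm{Enc}(y)$. This set therefore has at most $\lambda^2N_0/\delta_0\le4^{-r}N_0$ elements. The column space $V$ of $\Omega$ has fewer than $4^r$ nonzero vectors, so some $G_j$ is injective on $V$. For this $j$, we have $G_j\Omega\ne0$. Its transpose $\Omega G_j^T$ is nonzero and has columns in $V$, so $G_j\Omega G_j^T\ne0$. ∎

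Let $K$ be the constant fixed in Supplementary Note 1. If $n<K$, use the dense ensemble. Otherwise, split the qubits into $K$ nonempty registers of size at most $\lceil n/K\rceil$. For each union $P$ of two registers, take the maps $G_j$ with $k=|P|$ and set

$$
T_P=\sum_jG_j^TB_{P,j}G_j ,
$$

where the $B_{P,j}$ are independent uniform $c\times c$ binary matrices. Extend each $T_P$ by zeros and let $T=\sum_PT_P$. With an independent uniform $s\in\mathbb F_2^n$, define

$$
A=\operatorname{diag}(s)+T+T^T.\tag{8}
$$

To prove $r$-uniformity, we compare Fourier coefficients. Given vectors $u_i,d_i$, put $M=\sum_{i\le r}u_id_i^T$ and $\Omega=M+M^T$. With $\langle\cdot,\cdot\rangle$ the entrywise inner product,

$$
\sum_iu_i^TAd_i=s\cdot\operatorname{diag}(M)+\sum_{P,j}\big\langle B_{P,j},\,G_j\Omega_PG_j^T\big\rangle,\tag{9}
$$

where $\Omega_P$ is the principal submatrix on $P$.

In the dense ensemble, the left side vanishes identically if $\operatorname{diag}(M)=0$ and $\Omega=0$, and is a uniform bit otherwise. The same holds for Eq. (9). It vanishes under the same two conditions, and $s$ makes it uniform if $\operatorname{diag}(M)\neq0$. If $\Omega\ne0$, some $\Omega_P$ is nonzero and has rank at most $2r$. Lemma 1 then gives an entry of some $B_{P,j}$ with coefficient one, so the bit is again uniform. All Fourier coefficients of $(Ad_1,\dots,Ad_r)$ therefore agree. ∎

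### Estimation variance under adversarial shifts

We prove Proposition 2. Put

$$
F(d)=\operatorname{tr}[O_fW_A(d)],\qquad R(d)=\operatorname{tr}[\rho W_A(d)],\qquad g(v)=\sum_dF(d)F(d+v).
$$

These quantities are real, with $F(0)=0$ and $R(0)=1$. Equation (6) gives $f_A(b)=\sum_d(-1)^{b\cdot d}F(d)$. Hence, for every $e$,

$$
\sum_b\Pr(b|A)f_A(b+e)^2=\sum_v(-1)^{e\cdot v}R(v)g(v)
\le g(0)+\Big(\sum_{v\ne0}R(v)^2\Big)^{1/2}\Big(\sum_{v\ne0}g(v)^2\Big)^{1/2}.\tag{10}
$$

The right side does not depend on $e$.

Let $P_{d,z}$ be the Hermitian Pauli operator proportional to $X^dZ^z$, so that $W_A(d)=\pm P_{d,Ad}$. For $d\ne0$, the vector $Ad$ is uniform. The operators $P_{d,z}$ with $d\neq0$ form an orthogonal basis of the off-diagonal matrices. Thus, for Hermitian $O,O'$,

$$
\mathbb E_A\sum_{d\ne0}\operatorname{tr}[OW_A(d)]\operatorname{tr}[O'W_A(d)]=\operatorname{tr}(O_fO'_f).\tag{11}
$$

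In particular, $\mathbb E\,g(0)=\|O_f\|_2^2$ and $\mathbb E\sum_{v\ne0}R(v)^2\le1$. By Cauchy–Schwarz, it remains to show that

$$
\mathbb E_A\sum_{v\ne0}g(v)^2\le12\|O_f\|_2^4 .\tag{12}
$$

The left side sums $\mathbb E\prod_{i=1}^4F(d_i)$ over nonzero $d_i$ with $\sum_id_i=0$ and $d_1\ne d_2$. Either $d_3\in\{d_1,d_2\}$, or $d_1,d_2,d_3$ are linearly independent.

*Paired terms.* These contribute $2\sum_{d_1\ne d_2}\mathbb E\,F(d_1)^2F(d_2)^2$. For distinct nonzero $d_1,d_2$, the pair $(Ad_1,Ad_2)$ is uniform subject to the single constraint $d_2^TAd_1=d_1^TAd_2$. Each value has probability at most $2/D^2$. The contribution is therefore at most

$$
\frac4{D^2}\Big(\sum_{d,z}\operatorname{tr}(O_fP_{d,z})^2\Big)^2=4\|O_f\|_2^4 .
$$

*Independent terms.* Write $o(x,d)=\langle x|O_f|x+d\rangle$, so that $F(d)=i^{-q(d)}\sum_x(-1)^{x^TAd}o(x,d)$. Using Eq. (7) and $d_4=d_1+d_2+d_3$,

$$
\prod_{i=1}^4F(d_i)=\sum_{x_1,\dots,x_4}(-1)^{h(A)}\prod_{i=1}^4o(x_i,d_i),
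$$

$$
h(A)=\sum_{i\le3}(x_i+x_4)^TAd_i+\sum_{i\le j\le3}d_i^TAd_j .
$$

By 3-uniformity, we may average over uniform $A$. Extend $d_1,d_2,d_3$ to a basis. In this basis, the entries of the form $A$ on and above the diagonal are independent uniform bits. The average of $(-1)^{h(A)}$ is therefore zero unless all their coefficients vanish. This happens exactly when

$$
x_i+x_4=\sum_{j\le3}c_{ij}d_j\quad(i\le3),\qquad c_{ii}=1,\qquad c_{ij}+c_{ji}=1\quad(i\ne j).
$$

There are eight such matrices $(c_{ij})$, one for each orientation of a triangle.

Fix one of them. Its three out-degrees sum to three, so some vertex $i$ has out-degree one. Thus $c_{ij}\ne c_{ik}$, where $\{i,j,k\}=\{1,2,3\}$. We claim that the free variables $(x_4,d_1,d_2,d_3)$ are determined by each of two tuples.

- From $(x_i,d_i,x_4,d_4)$: the vector $x_i+x_4+d_i$ is a specified one of $d_j,d_k$, and $d_4$ then gives the other.
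- From $(x_j,d_j,x_k,d_k)$: the vector $d_i$ appears in $x_j+x_k$ with coefficient $c_{ji}+c_{ki}=1$. This gives $d_i$, and then $x_4$.

Cauchy–Schwarz over the free variables now gives

$$
\sum\big|o(x_i,d_i)o(x_4,d_4)\big|\,\big|o(x_j,d_j)o(x_k,d_k)\big|\le\Big(\sum_{x,d}|o(x,d)|^2\Big)^2=\|O_f\|_2^4 .
$$

The independent terms contribute at most $8\|O_f\|_2^4$. This proves Eq. (12), and hence Eq. (2). ∎

### Unbiasedness and variance under noise

We prove Theorem 2. Condition on the sampled circuit. The noisy outcome is distributed as $b+e$, where $b\sim\Pr(\cdot|A)$ and $e$ is independent of $b$. The law of $e$ is the convolution of the measures $\mu_j=(1-p_j)\delta_{\mathbf 0}+p_j\nu_j$, with $\delta_{\mathbf 0}$ the point mass at zero. Since $t_j<1$, the convolution inverse of $\mu_j$ is

$$
\mu_j^{-1}=\frac1{1-p_j}\sum_{k\ge0}(-t_j)^k\nu_j^{*k}=\frac1{1-2p_j}\,\mathbb E_{k_j}\big[(-1)^{k_j}\nu_j^{*k_j}\big].
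$$

Averaging over the faults and the correction therefore cancels the shift. The conditional mean of $\operatorname{tr}(O\widehat{\rho_f}_{\rm rob})$ is

$$
\sum_b\Pr(b|A)f_A(b)=\sum_{d\ne0}R(d)F(d).
$$

By Eq. (11), its average over circuits is $\operatorname{tr}(O\rho_f)$.

The squared estimate is $\gamma^2f_A(b+e+e')^2$, with $\gamma\le(1-2p)^{-L}$. Given the circuit, $e+e'$ is independent of $b$, so the average over it is at most the maximum in Eq. (2). This proves Eq. (3). The final claim follows from Proposition 1 and $(1-2p)^{-2}\le e^{6p}$ for $p\le1/4$. ∎

## Supplementary Note 1. Circuits for Proposition 1

### A. Implementation without ancillas

Fix $P$, and let $y\in\mathbb F_2^k$ be the label of its qubits. The map $y\mapsto Gy=(G_jy)_j$ has an XOR circuit of depth $O(\log k)$, with bounded fan-in and fan-out. It has at most $C_1k$ non-input nodes for some integer constant $C_1$, including a separate node for each output bit.

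Set $K=4(2C_1+1)$. Since $k\le4n/K$, we have $k+2C_1k\le n$. The qubits outside $P$ can therefore supply two disjoint workspaces $w,w'$, each with one qubit per non-input node. Their initial state is arbitrary.

Visit the nodes in order of depth, and apply a CNOT along each incoming wire. By linearity, this maps $(y,w)$ to $(y,Jw+\Gamma y)$. Here $\Gamma y$ lists the node values, and $J$ is the invertible map obtained by omitting the CNOTs controlled by inputs. Running the inverse of this reduced circuit first gives

$$
\mathrm{Add}_w:(y,w)\mapsto(y,w+\Gamma y).
$$

The wires entering one level form a bipartite graph of bounded degree. Hence $\mathrm{Add}_w$ has size $O(k)$ and depth $O(\log k)$.

Let $v,v'$ be the contents of the output nodes in the two workspaces, and let $B=\bigoplus_jB_{P,j}$. The diagonal gate $Q=(-1)^{v^TBv'}$ needs at most $c^2N_0$ $CZ$ gates, in constant depth. Apply, in this order,

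$$
Q,\ \mathrm{Add}_w,\ Q,\ \mathrm{Add}_{w'},\ Q,\ \mathrm{Add}_w,\ Q,\ \mathrm{Add}_{w'} .
$$

Both workspaces are restored. The exponent of the accumulated sign is

$$
\sum_{\alpha,\beta\in\mathbb F_2}(v+\alpha Gy)^TB(v'+\beta Gy)=(Gy)^TB\,Gy=y^TT_Py .
$$

This holds on every computational-basis state, and so it is an operator identity.

Repeating the procedure for the $\binom K2$ sets $P$ implements $(-1)^{x^TTx}$. A final layer $\prod_aS_a^{s_a}Z_a^{T_{aa}}$ turns this into $U_A$, with $A$ as in Eq. (8). Since $K$ is constant, the size is $O(n)$ and the depth is $O(\log n)$. Each CNOT is a $CZ$ conjugated by Hadamards, which proves (i).

### B. Implementation in three entangling layers

We apply gate teleportation [23] to the circuit above, which has $\ell=O(n)$ $CZ$ gates. Cut every wire between consecutive $CZ$ gates, making at most $2\ell$ cuts. For each cut, introduce a Bell pair and start the later wire segment on one half. Measure the other half, together with the earlier segment, in the Bell basis.

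The first $CZ$ layer prepares all Bell pairs. The second applies all original $CZ$ gates, which now act on disjoint qubits. The third rotates all Bell measurements to the computational basis. This uses at most $4\ell$ ancillas.

The Bell outcomes are uniform and insert known Pauli operators at the cuts. Propagating these to the end shifts $b$ by an affine function of the outcomes, which is removed classically. This proves (ii). ∎

## Supplementary Note 2. Proof of Theorem 3

For an axis $a\in\{X,Y,Z\}$, let $|a,0\rangle,|a,1\rangle$ be its standard eigenvectors, and put $C_a=|a,0\rangle\langle a,1|$. Choose $a_1,\dots,a_n$ independently and uniformly. The two stabilizer states

$$
|\psi_\pm\rangle=\frac1{\sqrt2}\Big(\bigotimes_i|a_i,0\rangle\pm\bigotimes_i|a_i,1\rangle\Big)
$$

have fidelities one and zero with the target $\psi_+$. Their density matrices differ by $\mathcal C+\mathcal C^\dagger$, where $\mathcal C=\bigotimes_iC_{a_i}$. We show that this coherence decays whenever a qubit is first used.

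**One qubit.** For a single-qubit unitary $V$, let $\xi$ be the Bloch vector of $V^\dagger|0\rangle$. Both diagonal entries of $VC_aV^\dagger$ have modulus $\frac12\sqrt{1-\xi_a^2}$. Since $\sum_a\xi_a^2=1$, concavity gives

$$
\mathbb E_a\|\Delta(VC_aV^\dagger)\|_1\le\kappa:=\sqrt{2/3}.\tag{13}
$$

**One copy.** View the circuit as a finite tree that branches on outcomes and random choices. Call an input qubit *fresh* until it is measured or enters a two-qubit gate. At any node, $\mathcal C$ has evolved to

$$
\Xi\otimes\bigotimes_{i\ \rm fresh}V_iC_{a_i}V_i^\dagger .
$$

The unitaries $V_i$ are fixed by the node, and $\Xi$ does not depend on the fresh axes.

Suppose that $k$ qubits are fresh, and that at most $\ell$ two-qubit gates remain on any branch. Sum the absolute traces of the evolved operators over the leaves below this node, and average over the fresh axes. We claim that the result is at most $\|\Xi\|_1\,\beta(k,\ell)$, where

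$$
\beta(k,\ell)=\min\{e^{-pk/6},\ \kappa^{k-2\ell}\}.
$$

We use induction from the leaves. At a leaf, the trace is zero if $k>0$, and has modulus at most $\|\Xi\|_1$ if $k=0$. There are four kinds of internal node.

1. A single-qubit unitary on a fresh qubit only changes $V_i$.
2. An operation involving no fresh qubit replaces $\Xi$ by branches $\Xi_o$ with $\sum_o\|\Xi_o\|_1\le\|\Xi\|_1$, because channels contract the trace norm of every operator.
3. A measurement of a fresh qubit lowers $k$ by one. By Eq. (13), it multiplies the average total trace norm by at most $\kappa$. Since $\kappa\le e^{-p/6}$, we have $\kappa\beta(k-1,\ell)\le\beta(k,\ell)$.
4. A two-qubit gate involving $j\in\{1,2\}$ fresh qubits multiplies the average trace norm by at most $1-p+p\kappa^j$, by Eqs. (4) and (13). This is at most $e^{-pj/6}$, since $1-\kappa^j\ge j/6$. Also, $\kappa^{k-j-2(\ell-1)}\le\kappa^{k-2\ell}$. Both bounds are therefore preserved.

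This proves the claim. Applied at the root, it bounds the total variation distance between the single-copy records for $\psi_+$ and $\psi_-$ by $\beta(n,\ell)$, on average over the axes.

**Many copies.** Conditioned on any shared random seed, the records of different copies are independent. The average distance for $N$ copies is therefore at most $N\beta(n,\ell)$. A successful estimator distinguishes the two states with probability at least $2/3$ for every choice of axes, which requires distance at least $1/3$. Equation (5) follows. ∎

## Supplementary Note 3. Proof of Proposition 3

**Repeated parity measurement.** To measure $Z_1Z_2$, prepare a probe in $|+\rangle$, apply a noisy $CZ$ between it and each qubit, and measure it in the $X$ basis. Let $e,e'$ indicate the two faults. All gates and faults commute. The qubits are thus projected onto a parity $s$, the probe reads $s+e+e'$, and the qubits suffer $Z_1^eZ_2^{e'}$.

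On a state of definite parity, this error equals $Z_1^{\epsilon}$ up to a global sign, where $\epsilon=e+e'$. The same bit $\epsilon$ therefore describes both the reading error and the data error. It equals one with probability $\pi=2p(1-p)$.

Repeat the measurement $m$ times, obtaining readings $z_k=s+\epsilon_k$. Their majority is $\hat s=s+\eta$, where $\eta$ is the majority of the $\epsilon_k$. Apply the correction $Z_1^{\sum_k(z_k+\hat s)}$. Since $m$ is odd, the remaining data error is $Z_1^{\eta}$. By the Chernoff bound,

$$
\theta:=\Pr(\eta=1)\le[4\pi(1-\pi)]^{m/2}=\big[1-(1-2p)^4\big]^{m/2}.
$$

For $m=3$, we also have $\theta\le3\pi^2\le12p^2$.

**The gate.** Prepare an ancilla $a$ in $|+\rangle$. Measure $Z_1Z_a$, then $Z_2X_a$, then $Z_a$, with outcomes $s_1,s_2,s_3$. Without noise, the amplitude of $|x_1x_2\rangle$ is multiplied by a constant times

$$
(-1)^{(x_2+s_2)(x_1+s_1+s_3)} .
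$$

The correction $Z_1^{s_2}Z_2^{s_1+s_3}$ therefore gives $CZ$.

Perform the two parity measurements by the repeated procedure, conjugating $a$ by Hadamards for the second. This takes $4m$ noisy gates. A wrong first majority leaves $Z_1$ and flips the recorded $s_1$, which adds $Z_2$. A wrong second majority leaves $Z_2$ and flips the recorded $s_2$, which adds $Z_1$.

The total error is thus $(Z_1Z_2)^{\eta_1+\eta_2}$, where the two majority errors $\eta_1,\eta_2$ are independent of each other and of the input. Hence $p_m=2\theta(1-\theta)\le2\theta$, which gives the stated bounds. ∎
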